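\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\q}{{\bf q}}
\newcommand{\D}{{\cal D}}
\newcommand{\heading}[1]{\medskip\begin{center}{\bf #1}\end{center}}
\newcommand{\sub}[2]{\medskip #1. {\it #2}.}
\newenvironment{stmt}[1]{\par\medskip{\sc #1}.\ \itshape}{\par\medskip}
\newenvironment{pf}{\par{\it Proof.}\ }{\ $\square$\par\medskip}

\begin{document}

\begin{center}
{\large\bf Riemann-Roch isomorphism, Schottky products\\ and Szeg\H{o} kernels}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\heading{Abstract}

Ichikawa expressed the Riemann-Roch isomorphism for families of curves
by the infinite products of Zograf and McIntyre-Takhtajan,
using Eichler cohomology and the Chern-Simons invariant as trivializations.
We give a short proof by residue calculus, which does not use
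the factorization formula for Laplacians on higher differentials.
We also correct a monomial factor in the explicit form of the theorem.

\heading{1. Introduction}

The Riemann-Roch theorem for families of smooth curves of genus $g \geq 2$
provides isomorphisms
$$
\rho_k : \lambda_k^{12} \stackrel{\sim}{\rightarrow} \kappa^{d_k},
\qquad d_k = 6k^2 - 6k + 1 \quad (k \geq 1),
$$
where $\lambda_k$ is the determinant of the space of $k$-differentials
and $\kappa$ is the Deligne self-pairing of the canonical sheaf.
Their integral structure fixes them up to a sign.
Ichikawa [I2, Theorems 1.1 and 5.5] computed $\rho_k$ on the Schottky space from
\begin{itemize}
\item the isometry property of $\rho_k$ for Quillen metrics [D],
\item the factorization formula of McIntyre-Takhtajan [MT]
for determinants of Laplacians on $k$-differentials,
\item Mumford isomorphisms for pointed curves, their behavior under clutching,
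and a degeneration to pointed Tate curves.
\end{itemize}
The first two give the formula up to a constant, and the third gives the constant.
Our purpose is to prove the formula directly.

The idea is as follows.
Let $Z_k$ be the product below, and let $e_k$ be the generator of $\lambda_k$
given by Eichler cohomology.
We must show that the ratio $u$ of $Z_k e_k$ to $(Z_1 e_1)^{d_k}$,
taken through the Mumford isomorphism, is $\pm 1$.
The residue theorem expresses the variation of $Z_k e_k$ by a Szeg\H{o} kernel.
This expression involves the Schottky coordinate only through
$d_k$ times a Schwarzian derivative, which cancels in the ratio.
Thus $\log u$ continues to a holomorphic function on the moduli space,
and this forces it to be constant.
Partial fractions on a rational nodal curve give the constant.

\begin{stmt}{Theorem 1.1 {\rm (stated precisely in Theorem 4.3)}}
Let $g \geq 2$ and $k \geq 1$.
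Trivialize $\lambda_k$ by $e_k$, and $\kappa$ by the inverse of
the arithmetic Chern-Simons invariant.
Then $\rho_k$ is the multiplication by $\pm Z_k^{-12}$, where
$$
Z_k = \prod_{\{\gamma\}} \prod_{m=k}^{\infty} (1 - q_\gamma^m)
$$
is formed from the multipliers $q_\gamma$ of the primitive conjugacy classes
of the Schottky group.
\end{stmt}

Two points about the statement should be noted.
First, for $k > 1$ the basis used in [I2] differs from $e_k$ by a finite product,
which we compute in 4.4.
It equals the finite product printed in [I2] times
$\pm q_{\gamma_1}^{-k(k-1)/2} q_{\gamma_2}^{1-k}$.
Without this monomial, [I2, Theorem 5.5] already fails for $g = k = 2$,
so we prove it in corrected form.
Second, the arithmetic Chern-Simons invariant is defined in [I2] by means of
the generalized Tate curve [I1] and a theorem of Guillarmou-Moroianu [GM],
which rests on Zograf's formula for $k = 1$.
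We keep this definition.
The case $k = 1$ is then, as in [I2], a simple integrality statement.
The substance lies in the case $k > 1$, and our treatment of it involves no metric.

We now describe the related works.
Fixing the constant by integrality at the boundary is Ichikawa's idea;
for $k = 2$ he gave another such computation in [I3], again starting from [MT].
The variation of $Z_k$ was computed from Poincar\'e series in [MT],
following Zograf and an outline of Martinec [Ma].
Our Proposition 3.3 is a form of the Ward identity for ghost fields,
and Cauchy formulas like Lemma 3.2 (1) appear in Tuite-Welby [TW].
That Mumford's isomorphism reflects a cancellation of anomalies is due to
Belavin-Knizhnik [BK] and Beilinson-Schechtman [BS],
and the ratio $Z_2/Z_1^{13}$ is known from string theory [DFLS].
What we add is a short way of joining these ideas.
Allowing a pole of order $2k-1$ at one point removes the usual convergence factors
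from the Poincar\'e series and treats all $k$ at once.
The series is then compared with a Szeg\H{o} kernel
instead of a hyperbolic Green function.

\heading{2. Line bundles and their trivializations}

\sub{2.1}{Mumford isomorphism}
Let $\overline{\cal M}_g$ be the stack over $\Z$ of stable curves of genus $g$,
and let $\omega$ be the dualizing sheaf of its universal curve $\pi$.
Put $\lambda_k = \det \pi_* \omega^k$ and $\kappa = \langle \omega, \omega \rangle$.
Let $\delta$ be the line bundle of the boundary divisor,
trivialized on smooth curves by its section $1$.
There are isomorphisms over $\Z$ ([Mu, Theorem 5.10], [D])
$$
\rho_k : \lambda_k^{12} \otimes \delta^{-1} \stackrel{\sim}{\rightarrow} \kappa^{d_k},
\qquad
\mu_k : \lambda_k \stackrel{\sim}{\rightarrow}
\lambda_1^{d_k} \otimes \delta^{-k(k-1)/2}.
$$
The only invertible functions on $\overline{\cal M}_g$ are $\pm 1$.
Hence these isomorphisms are unique up to a sign, and
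\begin{equation}
\rho_k = \pm \rho_1^{\otimes d_k} \circ \mu_k^{\otimes 12}. \tag{2.1}
\end{equation}

\sub{2.2}{Eichler cohomology}
Throughout, $i$ runs over $1, \dots, g$ and $r$ over $\pm 1, \dots, \pm g$.
A marked Schottky group $\Gamma$ has free generators $\gamma_i$,
and we put $\gamma_{-i} = \gamma_i^{-1}$.
There are disjoint closed Jordan domains $D_r \subset \PP^1$ such that
$\gamma_r$ maps the exterior of $D_r$ onto the interior of $D_{-r}$.
Let $E$ be the complement of the interiors of all $D_r$.
Gluing its boundary curves gives a Riemann surface $X_\Gamma$.
We write $\oint_r$ for $(2\pi\sqrt{-1})^{-1} \int_{\partial D_r}$.
Marked Schottky groups up to conjugation form
a connected complex manifold ${\mathfrak S}_g$,
which is covered by the Teichm\"uller space ${\cal T}_g$.
The product $Z_k$ is holomorphic on ${\mathfrak S}_g$:
it converges everywhere if $k > 1$, and is understood as
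Zograf's analytic continuation if $k = 1$ (see [Z, MT]).

Let $P$ be the space of polynomials of degree $\leq 2k-2$.
For a M\"obius transformation $\gamma$, put
$$
\gamma^* \psi = (\psi \circ \gamma)(\gamma')^k, \qquad
f|\gamma = (f \circ \gamma)(\gamma')^{1-k}.
$$
The second action preserves $P$.
It has determinant $1$ on $P$, since $PSL_2(\C)$ is perfect.
The {\it periods} of $\psi$ are the numbers
$\oint_i \psi z^j dz$ $(0 \leq j \leq 2k-2)$.
For $k > 1$ there is an exact sequence
\begin{equation}
0 \rightarrow P \stackrel{\partial}{\rightarrow} P^g \rightarrow H^1(\Gamma, P)
\rightarrow 0, \qquad \partial f = (f|\gamma_i - f)_i, \tag{2.2}
\end{equation}
and the pairing $\sum_i \oint_i \psi f_i \, dz$ makes $H^0(X_\Gamma, \omega^k)$
dual to $H^1(\Gamma, P)$ ([B], [MT, Section 4]).
The monomial bases of $P$ and $P^g$ determine a generator of $\det H^1(\Gamma, P)$,
and we let $e_k \in \lambda_k$ be its dual.
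For $k = 1$, put $e_1 = \omega_1 \wedge \cdots \wedge \omega_g$,
where $\oint_i \omega_j = \delta_{ij}$.
Each $e_k$ is invariant under conjugation of $\Gamma$,
and so trivializes $\lambda_k$ on ${\mathfrak S}_g$.

\sub{2.3}{Small multipliers}
For distinct $x_r \in \C^\times$ and small $q_i = q_{-i} \neq 0$,
define $\gamma_r$ and $D_r$ by
$$
t_r = \frac{z - x_r}{z - x_{-r}}, \qquad
t_r \cdot (t_{-r} \circ \gamma_r) = q_r, \qquad
D_r = \{ |t_r| \leq |q_r|^{1/2} \}.
$$
Let $B$ be a small polydisc in the $3g$ variables $(x, q)$,
centered at a point with $q = 0$.
Put $\q = q_1 \cdots q_g$ and $B^* = B \cap \{ \q \neq 0 \}$.
The curves $X_\Gamma$ over $B^*$ extend to the usual plumbing family over $B$.
This is a versal family of stable curves,
whose fiber at $(x, 0)$ is $\PP^1$ with each $x_i$ glued to $x_{-i}$.

We take $B$ so small that $0, \infty$ lie in the interior of $E$, and that
$|\gamma_r'| \leq 1/(4g)$ on $D_s$ for $s \neq r$.
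A reduced word $\gamma = \gamma_{r_1} \cdots \gamma_{r_m}$ has
its attractive fixed point in $D_{-r_1}$,
and its repulsive fixed point and its pole in $D_{r_m}$.
It satisfies $\gamma' = O((4g)^{-m})$ near $E$.
If it is cyclically reduced, that is $r_m \neq -r_1$,
then $|q_\gamma| \leq (4g)^{-m}$.
Hence the series below converge locally uniformly
and can be differentiated termwise.
The $n$th power of a primitive class of length $l$ is represented by
$l$ cyclically reduced words, each of length $nl$.
Expanding the logarithms, we therefore get
\begin{equation}
\log Z_k = - \sum_{\gamma \ {\rm cyclically \ reduced}}
\frac{h(\gamma)}{{\rm length}(\gamma)}, \qquad
h(\gamma) = \frac{q_\gamma^k}{1 - q_\gamma}. \tag{2.3}
\end{equation}
In particular, $\log Z_k$ extends holomorphically to $B$ and vanishes at $q = 0$.

\sub{2.4}{Arithmetic Chern-Simons invariant}
Put $A = \Z[x_r, (x_r - x_s)^{-1} \ (r \neq s)]$.
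By [I1, Section 3] (see also [MD]), the expansion of the plumbing family
along $q = 0$ comes from a stable curve over $A[[q]] = A[[q_1, \dots, q_g]]$,
the generalized Tate curve.
Its fiber at $q = 0$ is $\PP^1_A$ with $x_i$ glued to $x_{-i}$.
Over $A[[q]]$, the element $\q$ generates $\delta^{-1}$
and $e_1$ generates $\lambda_1$.

Let ${\rm CS}$ be the $PSL_2(\C)$ Chern-Simons invariant of ${\mathbb H}^3/\Gamma$.
Then $\exp(2\pi\sqrt{-1}\,{\rm CS})$ is a section of
a hermitian holomorphic line bundle ${\cal L}$ on ${\mathfrak S}_g$.
By [GM, Theorem 43], there is a holomorphic isometry
$\lambda_1^6 \cong {\cal L}^{-1}$ taking a constant multiple of $(Z_1 e_1)^6$ to
$\exp(-2\pi\sqrt{-1}\,{\rm CS})$.
As in [I2], we identify ${\cal L}^2$ with $\kappa^{-1}$
through its square and $\rho_1$, so that
\begin{equation}
\exp(4\pi\sqrt{-1}\,{\rm CS}) =
{\rm const} \cdot \rho_1 \big( (Z_1 e_1)^{12} \big)^{-1}. \tag{2.4}
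\end{equation}
The {\it arithmetic Chern-Simons invariant} ${\rm ACS}_g$ is the constant multiple
of (2.4) whose expansion is a section of $\kappa^{-1}$ over $A[[q]]$
and is {\it primitive}, that is, nonzero modulo every prime.
We check in 4.3 that it exists and is unique up to a sign.

\heading{3. The variation formula}

\sub{3.1}{Wronskian and Szeg\H{o} kernel}
For a curve $X$ of genus $g$ and $p_\infty \in X$, put
$$
V_k = H^0 \big( X, \omega^k((2k-1) p_\infty) \big), \qquad n = \dim V_k = (2k-1) g.
$$
Then $\det V_k = \lambda_k$ canonically.
Indeed, $V_1 = H^0(\omega)$.
For $k > 1$, a local coordinate $z$ at $p_\infty$ gives the basis
$z^{-j} dz^k$ $(1 \leq j \leq 2k-1)$ of $V_k / H^0(\omega^k)$,
and its exterior product does not depend on $z$ because $\sum_j (k - j) = 0$.
The same holds for families of irreducible stable curves over any base,
with $p_\infty$ a section in the smooth locus.

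Let $X$ be smooth, and take a point $p_0 \neq p_\infty$
with a tangent vector $\xi \neq 0$.
Let $\ell_0, \dots, \ell_{n-1}$ be the first $n$ Taylor coefficients at $p_0$,
in a coordinate whose differential takes the value $1$ on $\xi$.
The Wronskian
$$
W_k : \lambda_k \rightarrow \C, \qquad
\phi_0 \wedge \cdots \wedge \phi_{n-1} \mapsto \det(\ell_a(\phi_b))
\quad (\phi_b \in V_k)
$$
depends only on $(X, p_\infty, p_0, \xi)$.
Assume that $W_k \neq 0$.
This means that the line bundle $L = \omega^k((2k-1) p_\infty - n p_0)$,
of degree $g - 1$, has no cohomology.
By the K\"unneth formula, $L \boxtimes (\omega \otimes L^{-1})$ then has a unique
meromorphic section whose only singularity is a simple pole of residue $1$
on the diagonal.
This is the {\it Szeg\H{o} kernel} $K_k(z, w) \, dz^k dw^{1-k}$,
and it depends holomorphically on parameters.
In any local coordinate, put
$$
(\D H)(w) = \big( (k-1) \partial_z + k \partial_w \big) H(z, w) \big|_{z = w},
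\qquad T_k = \D \Big( K_k - \frac{1}{z - w} \Big).
$$

\begin{stmt}{Lemma 3.1}
If $W_k, W_1 \neq 0$, then $Q = (T_k - d_k T_1) \, dw^2$ is independent of
the coordinate, and belongs to $H^0(X, \omega^2(2 p_0 + p_\infty))$.
\end{stmt}

\begin{pf}
Let $f$ be a change of coordinate.
Since $\D$ kills $f'(z)^k f'(w)^{1-k}$, it takes holomorphic kernels
of weight $(k, 1-k)$ to quadratic differentials.
It remains to transform $1/(z-w)$.
Put $\varepsilon = z - w$, $\zeta = (z + w)/2$, $s = k - 1/2$,
$\alpha = f''/f'$ and $S = \alpha' - \alpha^2/2$. Then
$$
\frac{\sqrt{f'(z) f'(w)}}{f(z) - f(w)} \Big( \frac{f'(z)}{f'(w)} \Big)^{s}
- \frac{1}{\varepsilon}
= s \alpha(\zeta)
+ \Big( \frac{S(\zeta)}{12} + \frac{s^2 \alpha(\zeta)^2}{2} \Big) \varepsilon
+ O(\varepsilon^2).
$$
Applying $\D = (s \partial_\zeta - \partial_\varepsilon)|_{\varepsilon = 0}$ gives
$(s^2 - 1/12) S = d_k S / 6$.
So $T_k$ transforms as a quadratic differential up to the term $d_k S/6$,
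which cancels in $Q$.

In a coordinate centered at $p_0$ or $p_\infty$, we have
$K_k = (z/w)^\nu ( (z-w)^{-1} + {\rm holomorphic} )$
with $\nu = n$ or $\nu = 1 - 2k$ respectively.
Hence $T_k = -\nu(\nu + 2k - 1)/(2w^2) + O(1/w)$,
which gives the stated orders of the poles.
\end{pf}

\sub{3.2}{Poincar\'e series}
Now let $\Gamma$ be a point of $B^*$ and $X = X_\Gamma$.
Let $p_\infty, p_0, \xi$ be the images of $\infty, 0, \partial_z$.
Then $V_k$ consists of the functions $\psi$ which are holomorphic near $E$,
vanish at $\infty$, and satisfy $\gamma_r^* \psi = \psi$ on $\partial D_r$.
Put
$$
G(z, w) = \sum_{\gamma \in \Gamma} \frac{\gamma'(z)^k}{\gamma z - w}.
$$

\begin{stmt}{Lemma 3.2}
{\rm (1)} Let $\psi$ be any function which is holomorphic near $E$,
vanishes at $\infty$ and has zero periods.
Then in the interior of $E$,
$$
\psi(z) = \sum_i \oint_{-i} G(z, w) \, (\psi - \gamma_{-i}^* \psi)(w) \, dw.
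$$

{\rm (2)} The periods form a basis of $V_k^*$,
and the exterior product of the dual basis is $\pm e_k$.
\end{stmt}

\begin{pf}
(1) On $E$, the only pole of $G(z, w) \psi(w) dw$ is $w = z$.
Hence $\psi(z) = \sum_r \oint_r G(z, w) \psi(w) dw$.
For $\gamma z = (az + b)/(cz + d)$, we have
$$
\frac{\gamma'(z)^k \gamma'(w)^{1-k}}{\gamma z - \gamma w}
= \frac{1}{z - w} \Big( \frac{cw + d}{cz + d} \Big)^{2k-1}.
$$
As a function of $w$, this is congruent to $1/(z - w)$ modulo $P$.
Summing over $\Gamma$, we find $G(z, \cdot)|\gamma_i - G(z, \cdot) \in P$.
Since $\psi$ has zero periods,
$$
\oint_i G \psi \, dw = \oint_i (G|\gamma_i) \psi \, dw
= - \oint_{-i} G \, \gamma_{-i}^* \psi \, dw.
$$

(2) By (1), an element of $V_k$ with zero periods vanishes,
and there are $n$ periods.
For $\psi \in V_k$ and $0 \leq j \leq 2k-2$,
the coefficient of $z^{-j-1}$ at $\infty$ is
$$
\sum_r \oint_r \psi z^j dz = \sum_i \oint_i \psi \cdot (z^j - z^j|\gamma_i) \, dz.
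$$
Thus, under $V_k \cong (P^g)^*$, taking the principal part at $p_\infty$
is the transpose of $-\partial$.
For $k > 1$, the sequence
$0 \to H^0(\omega^k) \to V_k \to V_k/H^0(\omega^k) \to 0$
is therefore dual to (2.2), with matching bases up to signs.
For $k = 1$ the assertion is the definition of $e_1$.
\end{pf}

\sub{3.3}{Variation of the generators}
Every tangent vector to $B^*$ is given by a deformation
$\gamma_i(t) = e^{t v_i} \circ \gamma_i$,
where $v_i = v_i(z) \partial_z$ is a holomorphic vector field on $\PP^1$.
All derivatives in $t$ are taken at $t = 0$.

\begin{stmt}{Proposition 3.3}
At every point of $B^*$ where $W_k \neq 0$,
$$
\frac{d}{dt} \log W_k(Z_k e_k) = - \sum_i \oint_{-i} v_i T_k \, dw.
$$
\end{stmt}

\begin{pf}
Let $L_i = v_i(z) \partial_z + k v_i'(z)$ be the Lie derivative
on $k$-differentials in $z$.
For $H(z, w)$ holomorphic near the diagonal over the circles $\partial D_{-i}$, put
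$$
[H] = \sum_i \oint_{-i} (L_i H)(w, w) \, dw = - \sum_i \oint_{-i} v_i \, \D H \, dw.
$$
The second equality is an integration by parts.
It suffices to prove
\begin{equation}
\frac{d}{dt} \log W_k(e_k) = [K_k - G], \qquad
\frac{d}{dt} \log Z_k = \Big[ G - \frac{1}{z - w} \Big]. \tag{3.1}
\end{equation}

Let $(\phi_a)$ be the basis of $V_k$ dual to $(\ell_a)$. Then
$$
K_k(z, w) = G(z, w) - \sum_a \phi_a(z) \, \ell_a(G(\cdot, w)),
$$
because for generic fixed $w$ both sides are sections of $L(w)$
with the same principal part at $w$.
Deform each $\phi_a$ with $\Gamma$, keeping its periods constant.
Then $\dot\phi_a$ has zero periods, and differentiating
$\phi_a = (\gamma_{-i} \circ e^{-t v_i})^* \phi_a$ gives
$\dot\phi_a - \gamma_{-i}^* \dot\phi_a = - L_i \phi_a$.
Both parts of Lemma 3.2 now give
$$
\frac{d}{dt} \log W_k(e_k) = \sum_a \ell_a(\dot\phi_a)
= - \sum_{a, i} \oint_{-i} \ell_a(G(\cdot, w)) \, (L_i \phi_a)(w) \, dw
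= [K_k - G].
$$

For the second formula, let $\gamma = \gamma_{r_1} \cdots \gamma_{r_m} \neq 1$
be a reduced word.
Its contribution to the $i$th term of $[G - (z-w)^{-1}]$ is
$$
\frac{d}{dt} \oint_{-i} \frac{\beta'(w)^k}{\beta w - w} \, dw,
\qquad \beta = \gamma \circ e^{t v_i}.
$$
The integrand has residue $-h(\beta)$ at the attractive fixed point of $\beta$,
which lies in $D_{-r_1}$.
Its other poles lie in $D_{r_m}$, and their residues add up to $h(\beta)$
by the residue theorem on $\PP^1$.
So the integral is $-h(\beta)$ if $r_1 = i$ and $r_m \neq -i$,
is $h(\beta)$ if $r_m = -i$ and $r_1 \neq i$, and is $0$ otherwise.
Since $h$ is a class function,
$$
\Big[ G - \frac{1}{z - w} \Big] = - \sum_i \Big(
\sum_{r_1 = i} \frac{d}{dt} h(e^{t v_i} \gamma)
+ \sum_{r_m = -i} \frac{d}{dt} h(\gamma e^{-t v_i}) \Big),
$$
where $\gamma$ runs over cyclically reduced words.
This is the derivative of (2.3).
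To see it, vary one letter at a time in (2.3), and rotate the word so that
this letter comes first if it is some $\gamma_i$, and last if it is some $\gamma_{-i}$.
Each term above arises from ${\rm length}(\gamma)$ positions of the letter,
which cancels the denominator in (2.3).
\end{pf}

\heading{4. Explicit Riemann-Roch isomorphism}

\sub{4.1}{Value at the boundary}
Fix $k$, and define a function $u$ of $\Gamma$ by
$$
\mu_k(Z_k e_k) = u \cdot (Z_1 e_1)^{d_k}.
$$

\begin{stmt}{Lemma 4.1}
If $B$ is small enough, then $u$ extends to a holomorphic function
without zeros on $B$, whose restriction to $q = 0$ is a unit of $A$.
\end{stmt}

\begin{pf}
For $\psi \in V_k$, write $\psi \, dz^k = \sum_m c_{r,m} t_r^m (dt_r/t_r)^k$
on a circle $|t_r| = {\rm const}$ of small fixed radius.
The linear forms $c_{r,m}$ are holomorphic over all of $B$, and the gluing gives
\begin{equation}
c_{i,-m} = (-1)^k q_i^m c_{-i,m}. \tag{4.1}
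\end{equation}
On the nodal curve over $A$, the module $V_k$ consists of the rational functions
which vanish at $\infty$, have poles only at the $x_r$, of order $\leq k$,
and satisfy $c_{i,0} = (-1)^k c_{-i,0}$.
By partial fractions, the forms
$$
c_{i,0}, \dots, c_{i,k-1}, \quad c_{-i,1}, \dots, c_{-i,k-1}
\qquad (1 \leq i \leq g)
$$
are an $A$-basis of its dual.
Hence the exterior product $\eta_k$ of the dual basis generates $\lambda_k$
on a small $B$, and restricts at $q = 0$ to a generator over $A$.

For $|m| < k$ we have $c_{i,m} = \oint_i \psi \cdot (z^{k-1-m}|t_i) \, dz$.
Since $t_i$ acts on $P$ with determinant $1$, Lemma 3.2 (2) shows that
$\pm e_k$ is dual to $\bigwedge_i \bigwedge_{|m| < k} c_{i,m}$.
By (4.1), $e_k = \pm \q^{-k(k-1)/2} \eta_k$. Therefore
$$
\mu_k(\eta_k) = \pm u Z_1^{d_k} Z_k^{-1} \cdot \eta_1^{d_k} \otimes \q^{k(k-1)/2},
$$
with $\q$ regarded as the generator of $\delta^{-1}$.
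The lemma follows, because $\mu_k$ is an isomorphism over $\Z$,
and $Z_1, Z_k$ are invertible on $B$ and equal to $1$ at $q = 0$.
\end{pf}

\sub{4.2}{Explicit Mumford isomorphism}
We use two classical facts.
The mapping class group has finite abelianization for $g \geq 2$ [FM, 5.1].
Holomorphic functions on the complex moduli space $M_g$ are constant for $g \geq 3$,
since the boundary of its Satake compactification has codimension $\geq 2$
[HM, Chapter 2].

\begin{stmt}{Theorem 4.2}
On ${\mathfrak S}_g$, we have $\mu_k(Z_k e_k) = \pm (Z_1 e_1)^{d_k}$.
\end{stmt}

\begin{pf}
The only constant units of $A$ are $\pm 1$.
By Lemma 4.1 and the connectedness of ${\mathfrak S}_g$,
it is enough to show that $u$ is constant on $B^*$.

Let ${\cal N}$ be the manifold of quadruples $(X, p_\infty, p_0, \xi)$ as in 3.1,
with $X \in {\cal T}_g$ and $W_k, W_1 \neq 0$.
For given $X$ and $p_\infty$, this excludes finitely many $p_0$.
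So ${\cal N} \rightarrow {\cal T}_g$ is a surjective submersion with connected fibers.
The cotangent space of ${\cal N}$ is
$$
H^1 \big( X, \omega^{-1}(-2 p_0 - p_\infty) \big)^*
= H^0 \big( X, \omega^2(2 p_0 + p_\infty) \big).
$$
By Lemma 3.1, $Q$ is thus a holomorphic $1$-form on ${\cal N}$.
Let $M$ be the invertible holomorphic function on ${\cal N}$ such that
$W_1^{\otimes d_k} \circ \mu_k = M \cdot W_k$.
Then
$$
\Theta = d \log M - Q
$$
is invariant under the mapping class group,
because no marking enters its definition.

A unique M\"obius transformation takes two distinct points of $\PP^1$
and a nonzero tangent vector at the second to $(\infty, 0, \partial_z)$.
Hence the quadruples of 3.2 identify a small open subset of $B^*$
with an open subset of ${\cal N}$. There we have
$$
u = M \cdot W_k(Z_k e_k) / W_1(Z_1 e_1)^{d_k}.
$$
The deformation in 3.3 keeps the coordinate on $E$,
and changes the gluing along $\partial D_{-i}$ by $e^{t v_i}$.
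Its Kodaira-Spencer class is the \v{C}ech cocycle $(v_i)$,
whose Serre pairing with $Q$ is $\sum_i \oint_{-i} v_i (T_k - d_k T_1) dw$
(this fixes our normalization of the duality).
Proposition 3.3, applied to $k$ and to $1$, gives $\Theta = d \log u$
on this open set.

Now $u$ is locally a function of $X \in {\cal T}_g$ alone.
By the identity theorem, $\Theta$ is closed and vanishes along the fibers
on all of ${\cal N}$.
As the fibers are connected and ${\cal T}_g$ is simply connected,
$\Theta = df$ for a holomorphic function $f$ on ${\cal T}_g$.
By the invariance of $\Theta$, the map $\sigma \mapsto f \circ \sigma - f$
is a homomorphism from the mapping class group to $\C$, and hence is zero.
So $f$ is a holomorphic function on $M_g$,
and $df = d \log u$ on the connected set $B^*$.
If $g \geq 3$, then $f$ is constant, as required.

Let $g = 2$. Regard $f$ as a symmetric function of the six branch points
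$b_1, \dots, b_6 \in \PP^1$.
The curve at the center of $B$ has an equation $y^2 = \prod_j (z - b_j)$
with $b_1 = b_2$, $b_3 = b_4$ and no other coincidence.
By Lemma 4.1 and versality, $f$ is bounded near this configuration.
The coefficients of the negative powers of $b_1 - b_2$
in the Laurent expansion of $f$ are holomorphic functions of
distinct $b_2, \dots, b_6 \in \C$.
They vanish on an open set, and hence identically.
By symmetry, all five singularities of $f$ as a function of $b_1 \in \PP^1$
are removable.
Thus $f$ is independent of $b_1$, and by symmetry it is constant.
\end{pf}

\sub{4.3}{The main theorem}

\begin{stmt}{Theorem 4.3}
Let $g \geq 2$ and $k \geq 1$.
Then ${\rm ACS}_g$ exists and is unique up to a sign, and on ${\mathfrak S}_g$,
$$
\rho_k \big( (Z_k e_k)^{12} \big) = \pm ({\rm ACS}_g)^{-d_k}.
$$
\end{stmt}

\begin{pf}
We first recall why $Z_1$ is a unit of $A[[q]]$ (cf.\ [I1, Proposition 1.3]).
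Represent $\gamma_r$ by the matrix $\pi_r + q_r (1 - \pi_r)$, where
$$
\pi_r = \frac{1}{x_{-r} - x_r} \begin{pmatrix} x_{-r} \\ 1 \end{pmatrix}
\begin{pmatrix} 1 & -x_r \end{pmatrix}.
$$
A cyclically reduced word $\gamma = \gamma_{r_1} \cdots \gamma_{r_m}$
then has determinant $q_{r_1} \cdots q_{r_m}$.
Its trace at $q = 0$ is the unit
$\prod_{j \in \Z/m} (x_{-r_{j+1}} - x_{r_j})/(x_{-r_j} - x_{r_j})$ of $A$.
Solving $q_\gamma/(1 + q_\gamma)^2 = \det / {\rm tr}^2$ by power series gives
$q_\gamma \in q_{r_1} \cdots q_{r_m} A[[q]]$.
Hence $Z_1 \in A[[q]]^\times$.

By 2.4, $\tau = \rho_1(e_1^{12} \otimes \q)^{-1}$ generates $\kappa^{-1}$
over $A[[q]]$.
Therefore
$$
\rho_1 \big( (Z_1 e_1)^{12} \big)^{-1} = \q Z_1^{-12} \tau
$$
is integral and primitive.
The coefficient of $\q \tau$ in it is $1$,
so its only integral and primitive constant multiples are those by $\pm 1$.
In view of (2.4), this proves the assertions on ${\rm ACS}_g$
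and the formula for $k = 1$.
The formula for all $k$ follows from (2.1) and Theorem 4.2.
\end{pf}

\sub{4.4}{The normalized basis}
Let $k > 1$.
Conjugate $\Gamma$ so that $\gamma_1 z = q_1 z$ and $1$ is
the attractive fixed point of $\gamma_2$.
In [I2, 5.2], following [MT], the generator $\omega^{(k)}$ of $\lambda_k$
is taken dual to the following basis of $H^1(\Gamma, P)$:
the polynomial $z^{k-1}$ in the first summand of $P^g$,
the $(z-1)^j$ $(1 \leq j \leq 2k-2)$ in the second,
and all monomials in the others.

\begin{stmt}{Corollary 4.4}
We have $\rho_k \big( (F_k \omega^{(k)})^{12} \big) = \pm ({\rm ACS}_g)^{-d_k}$, where
$$
F_k = (1 - q_2^{1-k}) \prod_{m=1}^{k-1} (1 - q_1^m)(1 - q_1^{-m}) \cdot Z_k.
$$
\end{stmt}

\begin{pf}
On the quotient of $P^g$ by the span of these elements, unimodular coordinates
of $(f_i)$ are the coefficients of $z^j$ $(j \neq k-1)$ in $f_1$,
and the value $f_2(1)$.
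By (2.2), $\pm e_k / \omega^{(k)}$ is the determinant of the map from $P$
to this quotient induced by $\partial$.
This map is $z^j \mapsto \big( (q_1^{j+1-k} - 1) z^j, \ q_2^{1-k} - 1 \big)$.
Hence $Z_k e_k = \pm F_k \omega^{(k)}$.
\end{pf}

{\it Remark.}
In place of $F_k$, [I2, Theorem 5.5] has the function
$$
F_k^\circ = (1 - q_2^{k-1}) \prod_{m=1}^{k-1} (1 - q_1^m)^2 \cdot Z_k
= \pm q_1^{k(k-1)/2} q_2^{k-1} F_k,
$$
quoted from [MT].
The need for a correction can be seen independently of our proof.
Let $g = k = 2$, and let $b$ be the repulsive fixed point of $\gamma_2$.
On the nodal curve $q_1 = q_2 = 0$, suppose that the three periods
defining $\omega^{(2)}$ vanish on a section $\psi \, dz^2$ of $\omega^2$.
Then it has no double pole at $\infty$ and no pole at $b$.
By the gluing, it has at most simple poles, at $0, 1, \infty$ only, so $\psi = 0$.
Thus $\omega^{(2)}$ generates $\lambda_2$ at this curve,
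and $\mu_2(\omega^{(2)})/e_1^{13}$ vanishes along $q_1 q_2 = 0$.
It cannot equal $\pm Z_1^{13}/F_2^\circ$, which is $\pm 1$ at $q = 0$.
It does have the same zeros as $Z_1^{13}/F_2$.

\heading{References}

\begin{itemize}

\item[{[BS]}] A. A. Beilinson and V. V. Schechtman,
Determinant bundles and Virasoro algebras,
{\it Comm. Math. Phys.} {\bf 118} (1988), 651--701.

\item[{[BK]}] A. A. Belavin and V. G. Knizhnik,
Algebraic geometry and the geometry of quantum strings,
{\it Phys. Lett. B} {\bf 168} (1986), 201--206.

\item[{[B]}] L. Bers, Automorphic forms for Schottky groups,
{\it Adv. Math.} {\bf 16} (1975), 332--361.

\item[{[D]}] P. Deligne, Le d\'eterminant de la cohomologie,
{\it Contemp. Math.} {\bf 67} (1987), 93--177.

\item[{[DFLS]}] P. Di Vecchia, M. Frau, A. Lerda and S. Sciuto,
A simple expression for the multiloop amplitude in the bosonic string,
{\it Phys. Lett. B} {\bf 199} (1987), 49--56.

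\item[{[FM]}] B. Farb and D. Margalit,
{\it A primer on mapping class groups}, Princeton Univ. Press, 2012.

\item[{[GM]}] C. Guillarmou and S. Moroianu,
Chern-Simons line bundle on Teichm\"uller space,
{\it Geom. Topol.} {\bf 18} (2014), 327--377.

\item[{[HM]}] J. Harris and I. Morrison,
{\it Moduli of curves}, Graduate Texts in Math. 187, Springer, 1998.

\item[{[I1]}] T. Ichikawa,
Generalized Tate curve and integral Teichm\"uller modular forms,
{\it Amer. J. Math.} {\bf 122} (2000), 1139--1174.

\item[{[I2]}] T. Ichikawa,
Riemann-Roch isomorphism, Chern-Simons invariant and Liouville action,
arXiv:1411.3058. Published as:
Chern-Simons invariant and Deligne-Riemann-Roch isomorphism,
{\it Trans. Amer. Math. Soc.} {\bf 374} (2021), 2987--3005.
All our references are to the arXiv version.

\item[{[I3]}] T. Ichikawa,
An explicit formula of the normalized Mumford form, arXiv:1812.08331.

\item[{[MD]}] Yu. Manin and V. Drinfeld, Periods of $p$-adic Schottky groups,
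{\it J. Reine Angew. Math.} {\bf 262/263} (1973), 239--247.

\item[{[Ma]}] E. Martinec, Conformal field theory on a (super-)Riemann surface,
{\it Nucl. Phys. B} {\bf 281} (1987), 157--210.

\item[{[MT]}] A. McIntyre and L. A. Takhtajan,
Holomorphic factorization of determinants of Laplacians on Riemann surfaces
and a higher genus generalization of Kronecker's first limit formula,
{\it Geom. Funct. Anal.} {\bf 16} (2006), 1291--1323.

\item[{[Mu]}] D. Mumford, Stability of projective varieties,
{\it Enseign. Math.} {\bf 23} (1977), 39--110.

\item[{[TW]}] M. P. Tuite and M. Welby,
Some properties and applications of Bers quasiforms on Riemann surfaces,
arXiv:2306.08404.

\item[{[Z]}] P. G. Zograf,
Liouville action on moduli spaces and uniformization of degenerate Riemann surfaces,
{\it Leningrad Math. J.} {\bf 1} (1990), 941--965.

\end{itemize}

\end{document}
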